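\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sm}{S^{\mathbf{med}}}
\newcommand{\asum}{\sideset{}{^*}\sum}
\newcommand{\strange}{\mathrel{\text{``$=$''}}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Median resummation and iterated torus knots]{Median resummation, Lorentzian partial theta series and iterated torus knots}
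\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that partial theta series in any number of variables, attached to quadratic forms of Lorentzian signature with positive coefficients, are equal to the median resummations of their asymptotic expansions. We deduce the conjecture of Costin and Garoufalidis for a family of satellite knots with arbitrarily many cablings, and we show that the range of cabling parameters is sharp. In particular, the $(s,t)$-cable of a positive torus knot $T(s_1,t_1)$ satisfies the conjecture if and only if $-1\le t<s_1t_1s$.
\end{abstract}

\maketitle

\section{Introduction}

\'Ecalle's theory of resurgence \cite{e} attaches analytic functions to factorially divergent series. Costin and Garoufalidis \cite{cg} proposed that it recovers the Kashaev invariants of a knot from a single perturbative series. Their conjecture is known for positive torus knots. The purpose of this paper is to find out what happens to it under cabling.

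We begin with the analytic setting; see \cite{ms} for background. The Borel transform of $\F(x)=\sum_{k\ge0}a_kx^{-k}$ is
\[
G(p)=\sum_{k\ge1}a_k\frac{p^{k-1}}{(k-1)!}.
\]
It is \emph{resurgent} if it converges near $0$ and is endlessly continuable. This holds, for instance, if it continues along every path avoiding a fixed closed discrete set. The lateral and median resummations are
\[
S^{\pm}(x)=a_0+\int_0^{e^{\pm i\vartheta}\infty}e^{-px}G(p)\,dp,\qquad \Sm(x)=\tfrac12\bigl(S^+(x)+S^-(x)\bigr),
\]
with $\vartheta>0$ small, as in \cite{cg,cfgow}. Throughout, we write
\[
h=1/x,\qquad q^a=e^{-ah},\qquad e(a)=e^{2\pi ia},\qquad \N=\{1,2,\dots\}.
\]
The \emph{radial limit at $\alpha\in\Q$} is taken along $h=-2\pi i\alpha+\varepsilon$ as $\varepsilon\to0^+$, so that $q$ tends radially to $e(\alpha)$.

Let $J_N(K;q)$ be the colored Jones polynomial of a knot $K$, equal to $1$ for the unknot, and put $(z)_k=\prod_{j=0}^{k-1}(1-zq^j)$. Habiro \cite{h2} proved that
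\begin{equation}\label{cyc}
J_N(K;q)=\sum_{k\ge0}C_k(q)\,(q^{1+N})_k(q^{1-N})_k
\end{equation}
with $C_k\in\Z[q^{\pm1}]$ independent of $N$. Setting $N=0$ gives an element $\Phi_K(q)$ of the Habiro ring $\mathcal H=\varprojlim\Z[q]/\langle(q)_k\rangle$ whose values at roots of unity are the Kashaev invariants \cite{hl}. Let $F_K(x)=\Phi_K(e^{-1/x})\in\Q[[1/x]]$, with median resummation $\Sm_K$.

\begin{conjecture}[Costin--Garoufalidis \cite{cg}, as formulated in \cite{cfgow}]\label{conj}
Let $K$ be a knot.
\begin{itemize}
\item[(1)] The Borel transform of $F_K$ is resurgent.
\item[(2)] $\Sm_K$ is analytic for $\Re x>0$, has the imaginary axis as natural boundary, and has radial limits at $\frac1{2\pi i}\Q$.
\item[(3)] Its radial limit at $0\ne\alpha\in\Q$ is $\Phi_K(e(\alpha))$, up to a prefactor depending on $K$.
\end{itemize}
\end{conjecture}

By a prefactor we mean a constant times a rational power of $q$.

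The known cases rest on \emph{strange identities}. We write $\Phi\strange\theta$ if, at each root of unity, the Taylor series of $\Phi\in\mathcal H$ is the radial asymptotic expansion of the $q$-series $\theta$. Zagier's identity \cite{z} is the input for the trefoil in \cite{cg}. Crew, Fantini, Goswami, Osburn and Wheeler \cite[Theorems 1.2 and 1.4]{cfgow} treated Habiro elements for which $\theta=\sum_{n\ge1}nf(n)q^{(n^2-a)/b}$, with $f$ in a family of even periodic functions, and obtained Conjecture \ref{conj} for $T(2,2u+1)$ and $T(3,2^k)$. Chicharro Gordo \cite{ch} has since proved the strange identity, and hence the conjecture, for all positive torus knots. All of these sums have one variable, whereas each cabling adds another. We therefore need a version of the main theorem of \cite{cfgow} in higher rank.

Let $Q(n)=n^{\mathsf T}An$, where $A$ is a rational symmetric $d\times d$ matrix with no vanishing principal minor. Let $\langle\cdot,\cdot\rangle$ be its bilinear form and $\nu$ its number of positive eigenvalues. Let $f\colon\Z^d\to\C$ have period $M$ and mean zero in each variable, and vanish whenever some $n_j=0$. Let $P$ be a polynomial such that
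\begin{equation}\label{par}
P(-n)f(-n)=(-1)^dP(n)f(n).
\end{equation}
Writing $\sum^*$ for the Abel sum, that is, the limit as $u\to0$ after inserting $e^{-u\cdot n}$, we define
\begin{equation}\label{F}
\F(x)=\sum_{k\ge0}\frac{(-1)^k}{k!\,x^k}\asum_{n\in\N^d}P(n)f(n)Q(n)^k .
\end{equation}
If $A$ has positive entries, this is the asymptotic expansion at $q=1$ of the partial theta series
\[
\theta(q)=\sum_{n\in\N^d}P(n)f(n)q^{Q(n)}.
\]
The series of \cite{cfgow} are the case $d=1$, $P(n)=n$. Our main result shows that in higher rank the outcome depends on the signature of $Q$.

\begin{theorem}\label{main}
Let $\F$ be given by \eqref{F}.
\begin{itemize}
\item[(1)] The Borel transform of $\F$ is resurgent, and $S^\pm$ extends analytically to $\C\setminus(\pm i\R_{\ge0})$. In particular, $\Sm$ is analytic for $\Re x>0$.
\item[(2)] If $A$ has positive entries and $\nu=1$, then
\[
\Sm(x)=\theta(e^{-1/x})\qquad\text{for all }\Re x>0 .
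\]
If also $\F\neq0$ and $Pf$ takes rational values, the imaginary axis is a natural boundary.
\item[(3)] If $\nu$ is even and $\F\ne0$, there is no $L\in\N$ such that $\Sm$ has the same finite radial limit at all $\alpha\in-L\N$.
\end{itemize}
\end{theorem}

In case (2), the radial limits of $\Sm$ thus recover any Habiro element which satisfies a strange identity with $q^a\theta$. In case (3) they never recover a Habiro element.

\begin{remark}
For $d=1$, the identity in (2) is due to Han, Li, Sauzin and Sun \cite{hlss}. For median resummation of $q$-series attached to modular and Maass forms, see \cite{fr,mr}. For $d=2$ the sums in (2) include false-indefinite theta series of the kind studied in \cite{bn}. Our proof uses no modularity. Part (1), which is preparatory, follows the vanishing cycle method of Pham \cite{ph}.
\end{remark}

We now turn to knots. For $1\le j\le d$, let $s_j\ge2$ and $t_j$ be coprime integers, with $|t_1|\ge2$. The iterated torus knot $K=K(s_1,t_1;\dots;s_d,t_d)$ is obtained from the unknot by taking successively the $(s_j,t_j)$-cables, where $s_j$ is the winding number and the Seifert framing is used. For $d\ge2$ it is a satellite knot. Our chirality convention, fixed by \eqref{cable}, is that of \cite{cfgow}. Call $K$ \emph{admissible} if
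\[
t_1\ge2\qquad\text{and}\qquad -1\le t_{j+1}<s_jt_js_{j+1}\quad(1\le j<d).
\]
This forces $t_1,\dots,t_{d-1}>0$. Define
\[
\psi_s(n)=\begin{cases}\pm1&n\equiv\pm(s-1)\ (\mathrm{mod}\ 2s),\\0&\text{otherwise,}\end{cases}\qquad
\chi_{s,t}(n)=\begin{cases}1&n\equiv st\pm(s-t)\ (\mathrm{mod}\ 2st),\\-1&n\equiv st\pm(s+t)\ (\mathrm{mod}\ 2st),\\0&\text{otherwise.}\end{cases}
\]
Put $b_1=n_1$, $b_j=s_jb_{j-1}+t_jn_j$, $f_K(n)=\chi_{s_1,|t_1|}(n_1)\prod_{j\ge2}\psi_{s_j}(n_j)$ and
\[
Q_K(n)=\frac{n_1^2}{4s_1t_1}+\sum_{j=2}^d\Bigl(\frac{t_jn_j^2}{4s_j}+\frac{b_{j-1}n_j}2\Bigr),\qquad
a_K=\sum_{j=1}^d\frac{t_j(s_j^2-1)}{4s_j}-\frac{s_1}{4t_1}.
\]

\begin{theorem}\label{main2}
If $t_1,\dots,t_{d-1}>0$ and $t_d\ge-1$, then
\begin{equation}\label{str}
\Phi_K(q)\strange\theta_K(q):=\frac12\,q^{a_K}\sum_{n\in\N^d,\ b_d>0}b_d\,f_K(n)\,q^{Q_K(n)},
\end{equation}
and the expansions also hold non-tangentially. If $K$ is admissible, then $\Sm_K(x)=\theta_K(e^{-1/x})$ for all $\Re x>0$.
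\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds, with prefactor $1$, for every admissible iterated torus knot.
\end{corollary}

For example, for the $(2,1)$-cable of the trefoil,
\[
\Phi_K(q)\strange\Sm_K(x)=-\frac12\sum_{m,n\ge1}(2m+n)\Bigl(\frac{12}m\Bigr)\Bigl(\frac{-4}n\Bigr)q^{(m^2+12mn+3n^2+32)/24}.
\]
The case $d=1$ of \eqref{str} and of Corollary \ref{cor} is in \cite{ch}. Park \cite{p} proved a strange identity at $q=1$ for positive braid knots. Our last result shows that neither bound in the definition of admissibility can be relaxed. Set $s_0t_0=0$ and
\[
\nu(K)=\#\{1\le j\le d:\ t_j>s_{j-1}t_{j-1}s_j\}.
\]

\begin{theorem}\label{main3}
Let $K=K(s_1,t_1;\dots;s_d,t_d)$.
\begin{itemize}
\item[(1)] If $\nu(K)$ is even, then Conjecture \ref{conj}\,(3) fails for $K$.
\item[(2)] If $K$ is admissible and $t_d>0$, then the $(s,t)$-cable of $K$, where $s\ge2$ and $\gcd(s,t)=1$, satisfies Conjecture \ref{conj} if and only if $-1\le t<s_dt_ds$.
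\end{itemize}
\end{theorem}

Section \ref{s2} contains the proof of Theorem \ref{main}; the central step is the contour deformation in Proposition \ref{key}. Theorem \ref{main2} and Corollary \ref{cor} are proved in Section \ref{s3}, and Theorem \ref{main3} in Section \ref{s4}. Section \ref{s5} records what remains open.

\section{Proof of Theorem \ref{main}}\label{s2}

The letters $C,c$ denote positive constants which may change from line to line. Let $g$ be periodic on $\Z^d$ with mean zero in each variable. Expanding $g$ in characters, we see that
\[
R(u)=\sum_{n\in\N^d}P(n)g(n)e^{-u\cdot n}
\]
is $P(-\partial_u)$ applied to a combination of products $\prod_j(\zeta_je^{u_j}-1)^{-1}$, with roots of unity $\zeta_j\ne1$. So $R$ is meromorphic and regular at $0$. The Abel sum $R(0)$ can be computed one variable at a time, and for $d=1$ we have
\begin{equation}\label{two}
\asum_{n\ge1}P(n)g(n)+\asum_{n\le0}P(n)g(n)=0 .
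\end{equation}
We will use the following standard form of the Euler--Maclaurin formula.

\begin{lemma}\label{EM}
For such $g$ and any polynomial $P$, uniformly for $\varphi$ in a bounded set of Schwartz functions,
\[
\sum_{n\in\N^d}P(n)g(n)\varphi(\delta n)\sim\sum_{k\in\Z_{\ge0}^d}\delta^{|k|}\frac{\partial^k\varphi(0)}{k!}\asum_{n\in\N^d}n^kP(n)g(n)\qquad(\delta\to0^+).
\]
\end{lemma}

\begin{proof}
Write $\varphi(y)=\int\hat\varphi(u)e^{iu\cdot y}du$. The left side is the pairing of $\delta^{-d}\hat\varphi(u/\delta)$ with the tempered distribution $\sum P(n)g(n)e^{iu\cdot n}$, which equals $R(-iu)$ near $0$. The part away from $0$ is $O(\delta^N)$ for all $N$. Taylor's formula for $R$ gives the rest.
\end{proof}

From now on $R$ refers to $g=f$. Define
\[
\rho_f(X)=\frac1{(2M)^d}\sum_{m\in(\Z/M\Z)^d}f(m)\prod_{j=1}^d\cot\frac{\pi(m_j+iX_j)}M,\qquad \rho(X)=P(-iX)\rho_f(X).
\]
For $d=1$, the function $\rho_f$ has at most simple poles, at $X=in$, with residue $f(n)/2\pi i$. It decays exponentially as $\Re X\to\pm\infty$ because $f$ has mean zero. In general $f$ is a sum of products of one-variable functions of the same type, so
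\begin{equation}\label{bound}
|\rho_f(X)|\le C\prod_{j=1}^d\frac{e^{-2\pi|\Re X_j|/M}}{\min\{1,\dist(X_j,i\Z\setminus\{0\})\}} .
\end{equation}
Closing the contours upwards gives $\int_{\R^d}\rho(X)e^{iu\cdot X}dX=R(u)$ for $u\in\R_{>0}^d$, hence for all real $u$. The coefficients of $\F$ are therefore
\begin{equation}\label{mom}
a_k=\frac{(-Q(\partial_u))^kR(0)}{k!}=\frac1{k!}\int_{\R^d}\rho(X)Q(X)^k\,dX .
\end{equation}
The substitution $m\mapsto-m$ shows that $\rho(-X)$ is the kernel attached to $P(-n)$ and $(-1)^df(-n)$. By \eqref{par} it has the same Fourier transform $R$, so \emph{$\rho$ is even}.

We represent the lateral sums by Mordell-type integrals, analogous to the integral of Kashaev and Tirkkonen for torus knots \cite{kt}. For $h\notin\mp i\R_{\ge0}$ put
\[
W^\pm(h)=\lambda^d\int_{\R^d}\rho(\lambda y)e^{\pm iQ(y)}dy,\qquad\lambda=(\pm i/h)^{1/2},\quad\Re\lambda>0 .
\]
These functions are holomorphic by \eqref{bound}, and
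\begin{equation}\label{real}
W^\pm(h)=\int_{\R^d}\rho(X)e^{hQ(X)}dX\qquad(h\in\pm i\R_{>0}).
\end{equation}

\begin{lemma}\label{lat}
We have $S^\pm(x)=W^\pm(1/x)$. The function $W^+$ is bounded on $\Im h>0$ and tends to $0$ as $h\to i\infty$. If $\F\ne0$, then $\F$ diverges.
\end{lemma}

\begin{proof}
On a closed subsector of $|\arg h\mp\pi/2|<\pi$, of infinite radius, \eqref{bound} gives $|\rho(\lambda y)|\le Ce^{-c|\lambda y|}$. Expand $e^{\pm iQ(y)}$ to order $N$, with remainder at most $|Q(y)|^N/N!$, and rotate the contour in \eqref{mom}. This yields
\[
\Bigl|W^\pm(h)-\sum_{k<N}a_kh^k\Bigr|\le C^{N+1}N!\,|h|^N\qquad(N\ge0)
\]
on the whole subsector. By Watson's theorem (see \cite{b}), $G$ continues to $\pm\Im p>0$ and $W^\pm$ is the Borel sum in each direction of that half-plane. As the radius is infinite, the inverse Laplace contour can pass arbitrarily close to $x=0$, so $G$ has exponential type zero in these directions. This proves the first assertion and the boundedness.

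The image of the measure $\rho\,dX$ under $Q$ has an integrable density. Hence $W^+(h)\to0$ by \eqref{real} and the Riemann--Lebesgue lemma. If $\F$ converges, then $W^+$ and $W^-$ agree with its sum near $0$. They then form a bounded entire function, which must be $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Only resurgence remains. Adding a variable on which $R$ does not depend, and its square to $Q$, we may assume that $d$ is even. Put $Q^*(u)=-\frac14u^{\mathsf T}A^{-1}u$ and choose a complex matrix $B$ with $BB^{\mathsf T}=-A$. The sphere $Z_p=2\sqrt p\,B(S^{d-1})$ lies in $\{Q^*=p\}$. By \eqref{mom} and Pizzetti's formula, the mean of $R$ over $Z_p$ is $\Gamma(d/2)\sum_ka_kp^k/\Gamma(k+d/2)$ for small $p$. Hence $G$ is a constant multiple of
\begin{equation}\label{GL}
\frac{d^{d/2}}{dp^{d/2}}\int_{Z_p}R(u)\,\frac{du}{dQ^*}.
\end{equation}
The poles of $R$ lie on hyperplanes $u_j\in\frac{2\pi i}M\Z\setminus\{0\}$. We move $Z_p$ while avoiding them.

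For $I\subset\{1,\dots,d\}$, the map $u\mapsto\bigl((u_j)_{j\in I},(\partial_jQ^*)_{j\notin I}\bigr)$ is rational and invertible, since the principal minors of $A$, and so of $A^{-1}$, are nonzero. Consider the points $u^*$ with $u_j^*\in\frac{2\pi i}M\Z$ for $j\in I$ and $\partial_jQ^*(u^*)=0$ for $j\notin I$. For a suitable $D\in\N$, all the values $Q^*(u^*)$ lie in $\Omega=\pi^2D^{-1}\Z$. Put
\[
\delta_j=\min\{1,\dist(u_j,\tfrac{2\pi i}M\Z)\},\qquad E(u)=\Bigl(\sum_j\delta_j^2|\partial_jQ^*(u)|^2\Bigr)^{1/2}.
\]
We claim that
\begin{equation}\label{E}
E(u)\ge c\min\{1,\dist(Q^*(u),\Omega)\}.
\end{equation}
Suppose $E<1$ and take $I=\{j:\delta_j\le\sqrt E\}$. Then $|\partial_jQ^*(u)|\le\sqrt E$ for $j\notin I$. So there is a point $u^*$ as above with $|u-u^*|\le C\sqrt E$ and $|u_j-u_j^*|=\delta_j$ for $j\in I$. Consequently
\[
Q^*(u^*)-Q^*(u)=\sum_j\partial_jQ^*(u)(u_j^*-u_j)+Q^*(u^*-u)=O(E),
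\]
which proves \eqref{E}.

The vector field $\mathsf v_j=\delta_j^2\,\overline{\partial_jQ^*}/E^2$ is locally Lipschitz where $Q^*\notin\Omega$. It satisfies $dQ^*(\mathsf v)=1$ and $|\mathsf v|\le1/E$, and is tangent to every polar hyperplane. Let $\gamma$ be a smooth path in $\C\setminus\Omega$ starting near $0$. By \eqref{E}, the flow of $\dot u=\dot\gamma\,\mathsf v(u)$ exists along all of $\gamma$. It carries $Z_{\gamma(0)}$ through a continuous family of compact cycles in the smooth fibres $\{Q^*=\gamma(\cdot)\}$, disjoint from the poles. This continues \eqref{GL} analytically along $\gamma$.
\end{proof}

The next proposition rests on a familiar property of the forward tube in Minkowski space: if $\Im X$ is timelike, then $Q(X)$ is never a positive real number.

\begin{proposition}\label{key}
Let $\nu=1$ and $h>0$.
\begin{itemize}
\item[(a)] If $A$ has positive entries, then $\Sm=\theta$.
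\item[(b)] Let $d\ge2$, $A_{jk}>0$ for $j,k<d$, $A_{dd}<0$ and $f(n)=f'(n')f_d(n_d)$, where $n=(n',n_d)$. Then
\[
\Sm=\sum_{n'\in\N^{d-1}}f'(n')\int_\R\rho_{f_d}(X)\,P(n',-iX)\,q^{Q(n',-iX)}dX .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $r=d$ in case (a) and $r=d-1$ in case (b). For $y\in\R^d$, let $Y=Y(y)$ have coordinates $|y_j|$ for $j\le r$ and $0$ for $j>r$. Put
\[
\Psi(y,\kappa)=y+i\kappa Y,\qquad\text{so that}\qquad Q(\Psi)=Q(y)-\kappa^2Q(Y)+2i\kappa\langle y,Y\rangle .
\]
We have $Q(v)\ge c|v|^2$ on $\R_{\ge0}^r\times\{0\}$, and $Q(y)\le C|Y|^2-c|y|^2$. So we can fix $\kappa_0$ so large that
\begin{equation}\label{neg}
\Re Q(y+iv)\le-c\,|y+iv|^2\quad\text{if $v_j\ge\kappa_0|y_j|$ for $j\le r$ and $v_j=0$ for $j>r$.}
\end{equation}
By \eqref{bound}, $\rho$ is holomorphic near $\Psi(\R^d\times[0,\kappa_0])$ and decays exponentially on it.

The function $\langle y,Y\rangle$ is odd in $y$, and on each orthant it is a nonzero polynomial. Thus the semialgebraic cones $U^\pm=\{\pm\langle y,Y\rangle\ge0\}$ are exchanged by $y\mapsto-y$. As chains, $U^++U^-=\R^d$, and $Z:=\partial U^+=-\partial U^-$ is supported in $\{\langle y,Y\rangle=0\}$.

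On $Z$ we have $Q(y)\le0$. Indeed, if $Y\ne0$ then $y$ is orthogonal to a vector with $Q(Y)>0$, and $\nu=1$. If $Y=0$, then $y=0$ in case (a), and $Q(y)=A_{dd}y_d^2$ in case (b). Hence $Q$ is real and nonpositive on the chain $\Sigma=\Psi(Z\times[0,\kappa_0])$.

Let $\varpi=\rho(X)e^{hQ(X)}dX$. For $h\in\pm i\R_{>0}$ we have $|e^{hQ}|\le1$ on $\Psi(U^\pm\times[0,\kappa_0])$. Evenness of $\rho$, \eqref{real} and Stokes' theorem give, for a suitable orientation of $\Sigma$,
\begin{equation}\label{half}
\tfrac12W^\pm(h)=\int_{U^\pm}\varpi=\int_{\Psi(U^\pm,\kappa_0)}\varpi\ \pm\int_\Sigma\varpi .
\end{equation}
On both chains on the right, $\Re Q\le0$ and $\pm\Im Q\ge0$. So the right side is continuous on the quadrant $\Re h\ge0$, $\pm\Im h\ge0$, and holomorphic inside it. By the reflection principle it equals $\frac12W^\pm$ there, and in particular for $h>0$. When we add the two identities, the integrals over $\Sigma$ cancel:
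\[
\Sm=\int_{\Psi(\R^d,\kappa_0)}\varpi .
\]
This contour is a product, with the wedge $\Im X_j=\kappa_0|\Re X_j|$ in each variable $j\le r$. By \eqref{neg} we may close these wedges upwards. The residues at $X_j=in_j$, $n_j\in\N$, give (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
The identity follows from Proposition \ref{key}\,(a) by analytic continuation. If $Pf$ takes rational values, a nonzero multiple of $\theta$ is a power series in some $q^{1/D}$ with integer coefficients, convergent in the unit disc. By the P\'olya--Carlson theorem it is rational or has the unit circle as natural boundary. If it were rational, $\F$ would converge, contrary to Lemma \ref{lat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(3)]
We compare $W^+$ and $W^-$ as $h\to+\infty$.

\emph{Step 1: a finite-dimensional space of integrals.} A \emph{flat} is a set $\Lambda=\{X:X_j=in_j\text{ for }j\notin I\}$, with $I\subset\{1,\dots,d\}$ and $n_j\in\Z$. The function $Q|_\Lambda$ has a unique critical point $i\xi$, and $Q(i\xi+Z)=-Q(\xi)+Q(Z)$ for $Z\in\C^I$. There are $D,L\in\N$ with $\xi\in D^{-1}\Z^d$ and $Q(\xi)\in L^{-1}\Z$ for all flats. We may assume that $L$ is a multiple of the integer in the statement, and we put $h_n=2\pi iLn$.

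Let $\rho_\Lambda(Z)$ be the iterated residue of $\rho_f$ along $\Lambda$, evaluated at $i\xi+Z$. By periodicity only finitely many functions arise. For a polynomial $P'$ with $\deg P'\le\deg P$, small $\eta>0$ and $\mathbf 1=(1,\dots,1)\in\R^I$, set
\[
v^\pm_{\Lambda,P'}(h)=\int_{i\eta\mathbf 1+\lambda\R^I}P'(Z)\rho_\Lambda(Z)e^{hQ(Z)}dZ,\qquad\lambda=(\pm i/h)^{1/2}.
\]
This is independent of $\eta$ and holomorphic off $\mp i\R_{\ge0}$. Taking $\eta=c\cos(\arg\lambda)/|h|$ and using \eqref{bound}, we get
\begin{equation}\label{poly}
|v^\pm_{\Lambda,P'}(h)|\le C\bigl(|h|/\cos(\arg\lambda)\bigr)^C\qquad(|h|\ge1).
\end{equation}
Let $\V_m^\pm$ be the span of these functions over $\dim\Lambda\le m$, and $\V^\pm=\V_d^\pm$. These spaces are finite-dimensional, $\V^\pm_{-1}=0$, $\V_0^\pm=\C$ and $W^\pm\in\V^\pm$. By \eqref{poly}, elements of $\V^\pm$ grow at most polynomially at infinity in $\pm\Im h\ge0$ and in $\Re h\ge1$. Carlson's theorem on exponential decay along the boundary of a half-plane, and the Blaschke condition, give:
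\begin{itemize}
\item[(i)] an element of $\V^+$ or of $\V^-$ which is $O(e^{-ch})$ as $h\to+\infty$ is zero;
\item[(ii)] an element of $\V^+$ which vanishes at all $h_n$, $n\in\N$, is zero.
\end{itemize}

Write $v\sim\sum_\omega e^{-\omega h}v_\omega$, with $\omega\in L^{-1}\Z$ bounded below and $v_\omega\in\V^+$, if for every $T$ a sufficiently long partial sum differs from $v$ by $O(e^{-T\Re h})$ as $\Re h\to+\infty$ with $\Im h$ bounded. By (i), a finite sum with this error determines its coefficients $v_\omega$ for $\omega<T$.

\emph{Step 2: the Stokes phenomenon at infinity.} Let $\dim\Lambda=m$, and let $\nu(I)$ be the number of positive eigenvalues of $Q$ on $\R^I$. We claim that
\begin{equation}\label{stokes}
(-1)^{\nu(I)}v^-_{\Lambda,P'}\sim v^+_{\Lambda,P'}+\sum_{\omega\ge0}e^{-\omega h}v_\omega,\qquad v_\omega\in\V^+_{m-1}.
\end{equation}
For $y\in\R^I$ put $Y_j=y_j^2(Ay)_j/|y|^2$. Then $\langle y,Y\rangle=\sum_j(y_j(Ay)_j)^2/|y|^2\ge c|y|^2$, because no principal minor vanishes. For $h>0$, bend the contour to
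\[
Z=i\eta\mathbf 1+e^{\pm\pi i/4}(y\pm i\kappa Y),
\]
with $\kappa>0$ small. No pole is crossed, and $\Re Q(Z-i\eta\mathbf 1)=-2\kappa\langle y,Y\rangle$. We may now fix $\eta=1/(2D)$. This gives cycles $C_\Lambda^\pm\subset\Lambda$ which stay away from the hyperplanes $X_j\in i\Z$, $j\in I$, and which compute $v^\pm_{\Lambda,P'}$ in a sector around $\R_{>0}$.

Fix $T$ and let $\mathcal O=\{\Re Q(X)<-T\}$. Let $\Lambda_k$ be $\Lambda$ minus the hyperplanes $X_j\in i\Z$ with $j\in I$, $j\le k$. Put $H(\Lambda_k)=H_{\dim\Lambda}(\Lambda_k,\Lambda_k\cap\mathcal O)$, where $\dim$ is complex dimension. After truncation, $C^\pm_\Lambda$ define classes in these groups.

Write $y=y_++y_-$ according to the positive and negative eigenspaces of $Q$ on $\R^I$. In $\Lambda_0=\Lambda$ we can deform $Y$ linearly to $y_+-y_-$, then $\kappa$ to $1$ and $\eta$ to $0$, keeping $\Re Q\to-\infty$. This turns $C_\Lambda^\pm$ into the real plane $Z=\sqrt2(\pm iy_++y_-)$, onto which the pair $(\Lambda,\Lambda\cap\mathcal O)$ retracts. So $C_\Lambda^+$ generates $H(\Lambda_0)$, and $C_\Lambda^-=(-1)^{\nu(I)}C^+_\Lambda$ in that group.

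For $k\in I$, Leray's sequence
\[
\bigoplus_{\Lambda'=\Lambda\cap\{X_k=in\},\ n\in\Z}H(\Lambda'_{k-1})\xrightarrow{\ \text{tube}\ }H(\Lambda_k)\longrightarrow H(\Lambda_{k-1})
\]
is exact. By induction on $k$, simultaneously for all flats, the kernel of $H(\Lambda_k)\to H(\Lambda_0)$ lies in the span of the iterated tubes around the cycles $C^+_{\Lambda'}$, $\Lambda'\subsetneq\Lambda$. In particular, $(-1)^{\nu(I)}C_\Lambda^--C_\Lambda^+$ is a finite combination of such tubes in $H(\Lambda_d)$.

Now integrate $P'\rho_\Lambda e^{hQ(X)}dZ$ and multiply by $e^{hQ(\xi)}$. The poles are simple, so each tube gives a term $e^{-\omega h}v$ with $\omega\in L^{-1}\Z$ and $v\in\V_{m-1}^+$. The tails and the compact chains in $\mathcal O$ give $O(e^{(Q(\xi)-T)\Re h})$. As $T$ is arbitrary, we obtain an expansion of the required kind. Its terms with $\omega<0$ vanish by \eqref{poly} and (i). This proves \eqref{stokes}.

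Removing the term $v_0$ by induction on $m$, we find for each $v\in\V_m^+$ some $v^*\in\V^-$ with
\begin{equation}\label{star}
v^*\sim v+\sum_{\omega>0}e^{-\omega h}v_\omega,\qquad v_\omega\in\V_{m-1}^+ .
\end{equation}

\emph{Step 3: conclusion.} Let $m$ be minimal with $W^+\in\V_m^+$. By Lemma \ref{lat}, $W^+$ is not constant, so $m\ge1$. For $W^\pm$ we may take $\eta=0$. If $T>0$ is small, the above deformations to a real plane can be made within the ball $|X|<1$, where $\rho$ is holomorphic. Since $\nu$ is even, this gives $W^--W^+=O(e^{-Th})$. By (i), \eqref{star} therefore holds with $v=W^+$ and $v^*=W^-$.

Let $w_1=1,w_2,\dots,w_k$ be a basis of $\V^+_{m-1}$. For $n_0,\dots,n_k\in\N$, consider
\[
\Delta(h)=\det\bigl[(W^--W^+,\,w_1,\dots,w_k)(h+h_{n_j})\bigr]_{0\le j\le k}.
\]
Each $e^{-\omega h}$ has period $2\pi iL$, so \eqref{star} gives $\Delta(h)=O(e^{-Th})$ as $h\to+\infty$, for every $T$. Also $\Delta$ has polynomial growth in $\Re h\ge1$. By the Phragm\'en--Lindel\"of principle, $\Delta=0$ on $\Re h>0$.

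Suppose that $\Sm$ has the same radial limit $\gamma$ at every $h_n$. Since $W^+$ is holomorphic at $h_n$, the difference $W^--W^+$ tends there to $2\gamma-2W^+(h_n)$. Letting $h\to0^+$ in $\Delta$, we see that $W^+,w_1,\dots,w_k$ are linearly dependent on the set $\{h_n\}$. By (ii), $W^+\in\V_{m-1}^+$, contradicting the choice of $m$.
\end{proof}

\section{Proof of Theorem \ref{main2} and Corollary \ref{cor}}\label{s3}

We first put $F_K$ in the form \eqref{F}, for arbitrary signs of the $t_j$.

\begin{lemma}\label{mean}
Let $s\ge2$ and $t$ be coprime, $\alpha\in\Q$ and $b\in\Z$. Then $\psi_s(n)e\bigl(\alpha(\frac{tn^2}{4s}+\frac{bn}2)\bigr)$ has mean zero. If $|t|\ge2$, so does $\chi_{s,t}(n)e\bigl(\alpha(\frac{n^2}{4st}+\frac{bn}2)\bigr)$.
\end{lemma}

\begin{proof}
Let $D$ be the denominator of $\alpha$. Choose $u\equiv1$ modulo high powers of the primes dividing $t$, and $u\equiv-1$ modulo high powers of the other primes dividing $2sD$. Then $u^2\equiv1\pmod{4stD}$, $u\equiv-1\pmod{2s}$ and $u\equiv1\pmod{2t}$. Multiplication by $u$ shows that $e(\alpha m^2/4st)$ has the same mean on the two classes $m\equiv\pm tk+sl\pmod{2st}$, for any $k,l\in\Z$. Complete the square, with $m=tn+sb$ in the first case and $m=n+stb$ in the second. The support splits into such pairs of classes, carrying opposite signs.
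\end{proof}

It follows that $f_K(n)e\bigl(\alpha(Q_K(n)+b_dN/2)\bigr)$ has mean zero in each $n_j$, for every $N\in\Z$. In the next proof, the final passage to color zero is the one used for torus knots in \cite[Lemma 3.1]{ch}.

\begin{proposition}\label{taylor}
Fix $\alpha\in\Q$ and read $q^a$ as $e(a\alpha)e^{-a\varepsilon}\in\C[[\varepsilon]]$. Then, with Abel sums taken coefficientwise,
\[
\Phi_K(q)=\frac12\,q^{a_K}\asum_{n\in\N^d}b_d\,f_K(n)\,q^{Q_K(n)} .
\]
\end{proposition}

\begin{proof}
Put $V_K(N)=(q^{N/2}-q^{-N/2})J_N(K;q)$, extended to an odd function of $N\in\Z$. We show by induction on $d$ that
\begin{equation}\label{V}
V_K(N)=q^{a_K}\asum_{n\in\N^d}f_K(n)\,q^{Q_K(n)+b_dN/2}.
\end{equation}
If $K$ is the $(s,t)$-cable of $K'$, the cabling formula \cite{mo,v} for zero-framed knots reads
\begin{equation}\label{cable}
V_K(N)=q^{-st(N^2-1)/4}\sum_{k=-(N-1)/2}^{(N-1)/2}g(2sk+1),\qquad g(m)=q^{t(m^2-1)/4s}\,V_{K'}(m),
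\end{equation}
for $N\ge1$. As $g$ is odd, $g_N(m)=\psi_s(m-sN)g(m)$ is even and vanishes on $s\Z$, and the sum in \eqref{cable} equals $-\sum_{0<m<sN}g_N(m)$.

Now $V_{K'}(m)$ is either $q^{m/2}-q^{-m/2}$ or given by \eqref{V}. So by Lemma \ref{mean}, each $\varepsilon$-coefficient of $g_N$ is a sum of polynomials times periodic functions of mean zero. Evenness and \eqref{two} give $\sum^*_{m>0}g_N(m)=0$. The sum in \eqref{cable} is thus $\sum^*_{m>sN}g_N(m)$, and this expression is odd in $N$. Hence, for all $N\in\Z$,
\[
V_K(N)=q^{t(s^2-1)/4s}\asum_{n\ge1}\psi_s(n)\,q^{tn^2/4s+tnN/2}\,V_{K'}(sN+n).
\]
For $d\ge2$, inserting \eqref{V} for $K'$ gives \eqref{V} for $K$. For $d=1$, substitute $n_1=tn\pm s$ in the two terms of $V_{K'}$. This produces $\chi_{s,t}(n_1)$, summed over $n_1>0$ if $t\ge2$ and over $n_1<0$ if $t\le-2$. In the latter case apply \eqref{two} and $\chi_{s,t}=-\chi_{s,|t|}$.

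Finally let $N$ run over the positive integers with $\alpha N\in2\Z$, so that $q^{N/2}=e^{-\varepsilon N/2}$. The $\varepsilon$-order of the $k$th term of \eqref{cyc} tends to infinity with $k$, uniformly in $N$. So each $\varepsilon$-coefficient of $J_N$ is a polynomial in $N$, whose constant term is the corresponding coefficient of $\Phi_K$. Comparing the terms linear in $N$ in \eqref{V} finishes the proof.
\end{proof}

\begin{lemma}\label{sig}
The form $Q_K$ has no vanishing principal minor, and it has $\nu(K)$ positive eigenvalues.
\end{lemma}

\begin{proof}
Put $z_1=n_1/t_1$ and $z_j=s_1\cdots s_{j-1}n_j$ for $j\ge2$. Put $\sigma_0=0$ and $\sigma_j=t_j/(s_j(s_1\cdots s_{j-1})^2)$. Then
\[
4Q_K=\sum_{j,k}\sigma_{\min(j,k)}z_jz_k=\sum_j(\sigma_j-\sigma_{j-1})(z_j+\dots+z_d)^2,
\]
and $\sigma_j-\sigma_{j-1}$ has the sign of $t_j-s_{j-1}t_{j-1}s_j$. In the variables $z_j$, every principal minor of $4Q_K$ is a product of differences $\sigma_k-\sigma_j$ with $0\le j<k$. These are nonzero, because $(s_1\cdots s_{k-1})^2\sigma_j$ is an integer and $(s_1\cdots s_{k-1})^2\sigma_k=t_k/s_k$ is not.
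\end{proof}

Since $\chi_{s,t}$ is even and $\psi_s$ is odd, the data $(Q,f,P)=(Q_K,f_K,b_d/2)$ satisfy all the assumptions made before \eqref{F}, and $F_K=q^{a_K}\F$. Multiplication by $q^{a_K}$ acts on Borel transforms through convolution with an entire function. It preserves resurgence and commutes with $S^\pm$, so $\Sm_K=q^{a_K}\Sm$.

We need some notation when only the last cabling is negative. Suppose $d\ge2$, $t_1,\dots,t_{d-1}>0$ and $(s_d,t_d)=(s,-t)$ with $t\ge1$. Let $K'$ be the companion of $K$. Write $n=(n',n_d)$, $b=b_{d-1}$ and $m=-b_d=tn_d-sb$. By induction and coprimality, $b$ is odd on the support of $f_{K'}$. We have
\begin{equation}\label{sq}
Q_K(n)=\tilde Q(n')-\frac{m^2}{4st},\qquad\tilde Q(n')=Q_{K'}(n')+\frac{sb^2}{4t},
\end{equation}
and $\tilde Q$ has positive coefficients. If $n\in\R^d_{\ge0}$ and $m\le0$, then $Q_K(n)\ge Q_{K'}(n')\ge c|n|^2$. So the series $\theta_K$ in \eqref{str} converges for every $t\geq1$.

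Put $\phi_b(m)=\psi_s((m+sb)/t)$, read as $0$ if the argument is not an integer. This function has mean zero, vanishes at $0$, depends only on $b$ modulo $2t$, and satisfies $\phi_b(-m)=-\phi_{-b}(m)$. Its even part is $\phi_b^{\mathrm{ev}}=\frac12(\phi_b-\phi_{-b})$. For $\Re h>0$ define
\[
w_b(h)=\frac i2\int_\R X\rho_{\phi_b^{\mathrm{ev}}}(X)e^{-hX^2/4st}dX,\qquad
\Theta_\mu=\sum_\pm\pm\sum_{\substack{n'\in\N^{d-1}\\ b\equiv\pm\mu\ (\mathrm{mod}\ 2t)}}f_{K'}(n')q^{\tilde Q(n')}.
\]

\begin{lemma}\label{dec}
If $K'$ is admissible, then for $\Re h>0$,
\[
\Sm_K=\theta_K+q^{a_K}\sum_{0<\mu<t,\ \mu\text{ odd}}\Theta_\mu\,w_\mu .
\]
\end{lemma}

\begin{proof}
Here $\nu(K)=1$, so Proposition \ref{key}\,(b) applies for $h>0$. Move the line of integration to $\Im X=sb/t$. The residues at $X=in_d$, $0<n_d<sb/t$, give $\theta_K$. On the new line put $X=(isb+X')/t$, so that $m=-iX'$. Comparing poles gives $\rho_{\psi_s}(X)\,dX=\rho_{\phi_b}(X')\,dX'$. The odd part of $\phi_b$ yields an odd integrand, so by \eqref{sq} the remaining integral is $q^{\tilde Q(n')}w_b$. Now use $w_{-b}=-w_b$, $w_{b+2t}=w_b$ and analytic continuation.
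\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $h=-2\pi i\alpha+z\delta^2$ with $|z|=1$ and $\Re z\ge c$. If all $t_j>0$, then $Q_K$ has positive coefficients and $b_d>0$ on $\N^d$. Near the closed orthant, $e^{-zQ_K}$ agrees with a Schwartz function. So \eqref{str} follows from Lemmas \ref{EM} and \ref{mean} and Proposition \ref{taylor}.

Let $t_d=-1$. Choose an even $\beta\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $\beta_+$ equal $1$ on $\R_{\le0}$ and $\beta$ on $\R_{\ge0}$. By \eqref{sq}, $e^{-zQ_K(n)}\beta_+(m)$ agrees with a Schwartz function near the closed orthant, and it has the Taylor series of $e^{-zQ_K}$. The same three results show that the Taylor series of $\Phi_K$ is the asymptotic expansion of
\[
\theta_K-\frac12q^{a_K}\sum_{n'\in\N^{d-1}}f_{K'}(n')q^{\tilde Q(n')}\sum_{m>0}m\,\phi_b(m)\,q^{-m^2/4s}\beta(\delta m).
\]
As $t=1$, the function $\phi_b=\phi_{-b}$ is odd, so the inner sum is half the sum over $m\in\Z$. The periodic function $\phi_b(m)e(-\alpha m^2/4s)$ is odd and so has mean zero. By Poisson summation the inner sum is $O(\delta^N)$ for all $N$, uniformly in $b$. The outer sum costs only $O(\delta^{1-d})$. This proves \eqref{str}.

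If $K$ is admissible, then $\nu(K)=1$. The identity $\Sm_K=\theta_K$ is Theorem \ref{main}\,(2) when $t_d>0$. When $t_d=-1$ it is Lemma \ref{dec}, in which the sum is empty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Resurgence is Theorem \ref{main}\,(1). By Theorem \ref{main2}, $\Sm_K=\theta_K$ is analytic for $\Re x>0$ and has radial limit $\Phi_K(e(\alpha))$ at each $\alpha\in\Q$. The series $2\theta_K$ has integer coefficients and $F_K$ has constant term $1$, so the natural boundary follows as in the proof of Theorem \ref{main}\,(2).

Finally, $\theta_K\to0$ as $x\to0^+$, since all its exponents are positive. This is clear if $t_d>0$, as then $a_K>0$. If $t_d=-1$, then $s-1\le n_d<sb$ on the support, whence $a_K+Q_K\ge a_{K'}+Q_{K'}>0$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main3}]
If Conjecture \ref{conj}\,(3) holds for a knot, then for sufficiently divisible $L$ its median resummation has the same radial limit $\gamma$ at all $\alpha\in-L\N$, that is, at all $h_n=2\pi iLn$. So (1) follows from Lemma \ref{sig} and Theorem \ref{main}\,(3).

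In (2), the cable is admissible if $-1\le t<s_dt_ds$, and has $\nu=2$ if $t>s_dt_ds$. Equality is excluded by coprimality. It remains to disprove the conjecture for $t\le-2$. Changing notation, let $K$ be as in Lemma \ref{dec} with $t\ge2$, and suppose that it satisfies the conjecture.

We first show that the functions $1$ and $w_\mu$, for $\mu$ odd with $0<\mu<t$, are linearly independent on $\{h_n\}$. The support of $\phi_b$ consists of the classes $\pm t(s-1)-sb$ modulo $2st$. These supports are disjoint for distinct odd $b$ modulo $2t$, because $s\nmid t(s-1)$. So the $\phi^{\mathrm{ev}}_\mu$ are independent. Next, $w_\mu$ is the function $W^+$ for the rank one data $(-m^2/4st,\ \phi_\mu^{\mathrm{ev}},\ -m/2)$. A linear relation among the $w_\mu$ gives one among their formal series. Replacing $h$ by $-h$ and using Theorem \ref{main}\,(2), we get the same relation among the $\phi_\mu^{\mathrm{ev}}$. By Lemma \ref{lat}, the $w_\mu$ are bounded on $\Im h>0$ and vanish at $i\infty$. The assertion now follows from the Blaschke condition.

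Take $L$ such that $q^{a_K}$, $\theta_K$ and the $\Theta_\mu$ have period $2\pi iL$ in $h$. Evaluate Lemma \ref{dec} at $h_n+\varepsilon$ for finitely many $n$ making the matrix $(1,w_\mu(h_n))$ invertible, and solve the linear system. This shows that $\Theta_\mu\to0$ as $h=\varepsilon\to0^+$. Let $\ell$ be a prime dividing $t$. Forming $\sum_\mu\sin(\pi\mu/\ell)\Theta_\mu$, we obtain
\begin{equation}\label{zero}
\Im\,\Xi(\varepsilon)\to0,\qquad\text{where}\quad\Xi(\varepsilon)=\sum_{n'\in\N^{d-1}}f_{K'}(n')\,e^{\pi ib/\ell}\,e^{-\varepsilon\tilde Q(n')}.
\end{equation}

We show instead that $\Xi$ has a nonzero purely imaginary limit. We have $e^{\pi ib/\ell}=\prod_jy_j^{n_j}$, where
\[
y_1=e^{\pi is_2\cdots s_{d-1}/\ell},\qquad y_j=e^{\pi it_js_{j+1}\cdots s_{d-1}/\ell}\quad(2\le j<d).
\]
The generating functions over $\N$ of the factors $\chi_{s_1,t_1}$ and $\psi_{s_j}$ of $f_{K'}$ are
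\[
G_1(y)=\frac{(y^{s_1}-y^{-s_1})(y^{t_1}-y^{-t_1})}{y^{s_1t_1}-y^{-s_1t_1}},\qquad G_j(y)=\frac{y-y^{-1}}{y^{s_j}-y^{-s_j}}\quad(j\ge2).
\]
The $j$th factor, multiplied by $y_j^{n_j}$, has mean zero exactly when $G_j$ is regular at $y_j$. For $j\ge2$, the value $G_j(y_j)$ is finite, real and nonzero, unless $j$ is the largest index in $[2,d-1]$ with $\ell\mid s_j$.

If there is no such index, then $y_1^2$ has order $\ell$, and $G_1(y_1)$ is finite, nonzero and purely imaginary. Lemma \ref{EM} gives $\Xi\to\prod_jG_j(y_j)$, contradicting \eqref{zero}.

Otherwise let $k$ be that index. Then $y_1=\pm1$, $G_1(y_1)=0$ and $y_1G_1'(y_1)=\pm2$. The function $\psi_{s_k}(n)y_k^n$ has the nonzero purely imaginary mean $\bar g=y_k^{s_k}(y_k^{-1}-y_k)/2s_k$. Its mean-zero part contributes $o(1)$ to $\Xi$, by Lemma \ref{EM} and $G_1(y_1)=0$. For the constant part, put $\delta=\sqrt\varepsilon$ and $v=\delta n_k$, and apply Lemma \ref{EM} in the other variables. Up to first order only the derivative in $n_1$ survives. If $\tilde A$ is the matrix of $\tilde Q$, the contribution of each $n_k$ is therefore
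\[
-2\delta\tilde A_{1k}\,v\,e^{-\tilde A_{kk}v^2}\;\bar g\,y_1G_1'(y_1)\prod_{j\ne1,k}G_j(y_j)+O\Bigl(\frac{\delta^2}{1+v^2}\Bigr).
\]
The sum over $n_k$ is a Riemann sum, and so
\[
\Xi(\varepsilon)\longrightarrow-\frac{\tilde A_{1k}}{\tilde A_{kk}}\;\bar g\,y_1G_1'(y_1)\prod_{j\ne1,k}G_j(y_j).
\]
Since $\tilde A_{1k}>0$, this again contradicts \eqref{zero}.
\end{proof}

\section{Concluding Remarks}\label{s5}

Corollary \ref{cor} and Theorem \ref{main3} suggest that an iterated torus knot satisfies Conjecture \ref{conj} if and only if it is admissible. We have not proved this in general. The open cases are the non-admissible knots with $\nu(K)$ odd which are not cables of the kind in Theorem \ref{main3}\,(2). For odd $\nu$, formula \eqref{stokes} expands $\Sm$ in integrals of lower rank, and one would have to rule out cancellation between the contributions of different flats. The case $t_d=-1$, where the correction in Lemma \ref{dec} disappears, shows that the signature and the signs of the coefficients of $Q_K$ do not decide the matter by themselves.

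\end{document}
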